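# A Lax equivalence theorem for dynamical low-rank approximations of hyperbolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical low-rank approximation (DLRA) is widely applied to kinetic transport and to hyperbolic problems with uncertainty. Many of the resulting schemes are known to be $L^2$-stable, but their behaviour under mesh refinement has remained open. We develop a well-posedness and convergence theory at fixed rank for linear symmetric hyperbolic systems with variable coefficients in any dimension. For data in $H^1$, every consistent low-rank scheme with a stable $K$-step converges, and all have the same limit. For constant coefficients, the von Neumann condition for the $K$-step is also necessary for the projector-splitting and the unconventional integrator. In contrast, $L^2$-stability of the whole scheme is neither necessary nor sufficient. If the projected system is strictly hyperbolic, a null structure extends the theory to $H^{1/2}$ and, with a dissipative $K$-step, to data with jumps. Examples show that these hypotheses cannot be dropped. Below $H^1$ the DLRA of the free transport equation can have infinitely many solutions, and two standard $L^2$-stable schemes converge to a wrong limit for a step function.

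## 1. Introduction

Dynamical low-rank approximation [1] evolves the solution of a high-dimensional problem on a manifold of functions of rank $r$. It has become a standard way to reduce the cost of kinetic simulations [2], and it is used in the same manner for hyperbolic equations with random coefficients.

The evolution equations are usually solved with the projector-splitting integrator [3], the unconventional or basis-update & Galerkin (BUG) integrator [4], its augmented and parallel variants [5, 6], or a full step followed by a truncation [7]. The classical error bounds for these methods, beginning with [8], are independent of small singular values. However, they involve the Lipschitz constant of the right-hand side, which for a hyperbolic problem grows like the inverse mesh size.

The spatial discretization can be chosen before or after the low-rank projection [9]. Kusch, Einkemmer and Ceruti [10] showed that this choice affects $L^2$-stability. Applied to the Lax–Friedrichs scheme, the projector-splitting integrator is unstable, whereas the unconventional integrator and a stabilized projector splitting are stable under the classical CFL condition. For a different numerical viscosity, Zhang and Hu [11] found the sharp CFL number $1/3$ for projector splitting.

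For linear schemes, stability and consistency give convergence [12]. Low-rank schemes are nonlinear, and their convergence is explicitly left open in [10]. This leads to three questions.

1. Is the continuous DLRA of a hyperbolic problem well posed, in particular for discontinuous data?
2. Which stability property makes a consistent low-rank scheme converge, and does the limit depend on the integrator or on the order of projection and discretization?
3. Can an $L^2$-stable low-rank scheme converge to a wrong solution?

The answer to the second question is that the $K$-step decides (Theorems 3 and 4). In particular, the scheme that is unstable in [10] converges for all data of rank $r$ in $H^1$, while some $L^2$-stable schemes diverge for smooth data. The other answers depend on the regularity of the data. For consistent schemes with a stable $K$-step on a mesh of size $h$, they are as follows.

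| Data | Further hypotheses | Result (Theorems 1–3) | Counterexample (Theorems 5, 6) |
|---|---|---|---|
| $H^1$ | none | well posed, error $O(h^{1/2})$ | non-uniqueness in $H^s$, $s<1$ |
| $H^{1/2}$ | projected system strictly hyperbolic | well posed, convergence | convergence to zero in $H^s$, $s<1/2$ |
| $B^{1/2}_{2,\infty}\supset BV\cap L^\infty$ | in addition, dissipative $K$-step | Hölder continuous flow, algebraic rate | wrong limit without dissipation |

Two observations drive the proofs. First, all the integrators above agree up to a remainder controlled by $h^2\|K\|_{H^1}^2$, and the $K$-step alone controls this quantity. Second, the most singular term in the equation for the second factor is a time derivative, up to bounded terms. We exploit this by a normal form in the spirit of Shatah [18], and we reach discontinuous data by a logarithmic argument of the kind introduced by Yudovich [19].

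The closest earlier results concern parabolic problems, where existence is known [13, 14] and Galerkin semi-discretizations converge [15]. For kinetic equations, there is an error analysis in the diffusion limit [16], and a comparison of a rank-adaptive scheme with the full scheme on a fixed mesh [17]. We know of no earlier theorem on convergence to the fixed-rank DLRA of a hyperbolic problem. Our results hold as long as the DLRA solution keeps rank $r$, and the constants depend on its smallest singular value.

Section 2 fixes the problem and the integrators. Section 3 treats the continuous equations and Section 4 the discrete ones. The counterexamples are given in Section 5.

## 2. Background

### 2.1. The full problem

Let $\mathcal H$ be a real separable Hilbert space, of finite or infinite dimension, which represents the directional or random variable. On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ we consider

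$$\partial_tu=Fu:=-\sum_{j=1}^dA_j(x)\partial_ju+Q(x)u,\qquad u(t,x)\in\mathcal H. \tag{1}$$

The coefficients are smooth functions with values in the bounded operators on $\mathcal H$, and the $A_j$ are symmetric. We set $A(x,\xi)=\sum_j\xi_jA_j(x)$. Examples are radiation transport, its P$_N$ approximations, and advection with a random speed.

We write $\langle\cdot\rangle$ for the mean over $\mathbb T^d$, $|\cdot|$ for vector and operator norms, $\|\cdot\|_s$ for the $H^s$ norm, and $\|\cdot\|=\|\cdot\|_0$. The operator $S_\Lambda$ keeps the Fourier modes with $|k|_\infty\le\Lambda$. The Besov space $\mathcal B=B^{1/2}_{2,\infty}$ has the norm

$$\|v\|_{\mathcal B}^2=\|v\|^2+\sup_{\Lambda\ge1}\Lambda\|v-S_\Lambda v\|^2 .$$

It is the real interpolation space $(L^2,H^1)_{1/2,\infty}$ [21], and it contains $H^{1/2}$ and all bounded functions of bounded variation. Splitting into dyadic frequency blocks gives, for $\Lambda\ge2$,

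$$\begin{aligned}\|S_\Lambda v\|_{1/2}^2&\le C\log\Lambda\,\|v\|_{\mathcal B}^2,&\|S_\Lambda v\|_1^2&\le C\Lambda\|v\|_{\mathcal B}^2,\\ \|v-S_\Lambda v\|_{-1/2}&\le C\Lambda^{-1}\|v\|_{\mathcal B},&\|v\|^2&\le C\|v\|_{-1/2}\|v\|_{\mathcal B}.\end{aligned}\tag{2}$$

### 2.2. Dynamical low-rank approximation

A function of rank $r$ can be written as $Y(x)=WK(x)$. Here $W:\mathbb R^r\to\mathcal H$ is an isometry, $K(x)\in\mathbb R^r$, and $G=\langle KK^T\rangle$ is invertible. The smallest singular value is $\sigma_r(Y)=|G^{-1}|^{-1/2}$. With $F_W=W^TFW$ and $\Gamma(U,K)=\langle F(UK)K^T\rangle$, the DLRA equations [1] in the gauge $W^T\dot W=0$ are

$$\partial_tK=F_WK,\qquad \dot W=V(W,K):=(I-WW^T)\,\Gamma(W,K)\,G^{-1}. \tag{3}$$

They do not depend on the choice of the initial factorization, up to a constant orthogonal matrix.

We also use these formulas when $W$ is not an isometry. A pair $(W,K)$ is **$\kappa$-regular** if $|W|\le2$ and $\kappa I\le G\le\kappa^{-1}I$. Let $\operatorname{gap}(W)$ be the smallest distance between two eigenvalues of $W^TA(x,\xi)W$, counted with multiplicity, over all $x$ and $|\xi|=1$. For $r=1$ it is infinite. We call $Y$ **strictly hyperbolic** if the gap is positive. A $\kappa$-regular pair with gap at least $\kappa$ is **$\kappa$-hyperbolic**. For instance, in slab geometry the first $r$ Legendre polynomials give a Jacobi matrix, whose gap is positive.

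Constants may depend on the coefficients, $r$, $\kappa$ and the final time. Since $F$ maps $H^s$ to $H^{s-1}$,

$$|\langle F(UK_1)K_2^T\rangle|\le C|U|\,\|K_1\|_s\|K_2\|_{1-s},\qquad 0\le s\le1. \tag{4}$$

For $\kappa$-regular pairs this gives $|V(W,K)|\le C\|K\|_{1/2}^2$ and

$$|V(W,K)-V(W',K')|\le C(\|K\|_1+\|K'\|_1)\big(|W-W'|+\|K-K'\|\big). \tag{5}$$

For a given continuous $W(t)$ with $|W|\le2$, the equation $\partial_tK=F_WK+f$ is linear and symmetric hyperbolic. By the classical energy method [20], it has a unique solution in $C([0,T];H^s)$, with

$$\|K(t)\|_s\le C\Big(\|K(0)\|_s+\int_0^t\|f\|_s\Big),\qquad |s|\le1. \tag{6}$$

For $f=0$ the same bound holds in $\mathcal B$, by interpolation.

Finally, nearby functions have nearby factorizations. Let $Y=WK$ be $\kappa$-regular with isometric $W$. Let $Y'$ have rank at most $r$, with $\|Y'-Y\|$ small. Then $U=\langle Y'K^T\rangle G^{-1}$ is close to $W$, so its range is the span of the values of $Y'$. Taking $W'=U(U^TU)^{-1/2}$ and $K'=W'^TY'$ gives

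$$Y'=W'K',\qquad |W'-W|+\|K'-K\|\le C\|Y'-Y\|. \tag{7}$$

Nearby initial values are always factorized in this way.

### 2.3. Robust integrators

Let $h=2\pi/N_x$, $\Delta t=\lambda h$ with $\lambda$ fixed, and $t_n=n\Delta t$. We take $N_x$ odd to avoid a convention for the highest mode. Grid functions are identified with their trigonometric interpolants, so that $\|v\|_{s+\sigma}\le Ch^{-\sigma}\|v\|_s$ for $\sigma\ge0$. Let $D_j$ be the forward difference quotients.

A linear map $\Phi$ on grid functions is a **consistent step** for $F$ if

$$\|(\Phi-I-\Delta tF)v\|_{-1}\le Ch^2\|v\|_1,\qquad \|(D_j\Phi-\Phi D_j)v\|\le Ch\|v\|_1. \tag{8}$$

The inverse inequality then gives $\|(\Phi-I)v\|\le Ch\|v\|_1$ and $\|\Phi v\|_1\le C\|v\|_1$.

Every finite difference step

$$\Phi v(x)=\sum_l\phi_l(x)v(x+lh)+\Delta t\,Q(x)v(x),\qquad \sum_l\phi_l=I,\quad\sum_ll_j\phi_l=-\lambda A_j,$$

with smooth coefficients is consistent. The first bound in (8) follows from Taylor's formula and the aliasing estimate $\|I_h(aw)-aw\|_{-1}\le Ch\|w\|$, where $I_h$ is interpolation, $a$ is smooth and $w$ is a grid function. To see the latter, note that for $a=e^{im\cdot x}$ the left side is at most $Ch|m|\,\|w\|$. The second bound follows from $\sum_lD_j\phi_l=0$.

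Choose consistent steps $\Phi_K,\Phi_S,\Phi_L$, one for each substep. Given $Y=WK$, put

$$P=WW^T,\qquad K^*=W^T\Phi_KWK.$$

Let $\Pi$ and $\Pi^*$ be the orthogonal projections in $x$ onto the spans of the components of $K$ and of $K^*$. The **projector-splitting integrator** and the **unconventional integrator** are, respectively,

$$Y^+=\Pi^*\Phi_L\,\Pi^*P(2I-\Phi_S)\,WK^*, \tag{9}$$

$$Y^+=\Pi^*P^+\Phi_S\,\Pi^*P^+Y. \tag{10}$$

In (10), $P^+$ projects onto the span of the values of $\Pi\Phi_LY$. Discretizing before projecting means $\Phi_K=\Phi_S=\Phi_L$, while projecting first allows different choices. All four advection schemes of [10] have the form (9) or (10), with the Lax–Friedrichs step as $\Phi_K$.

Step truncation, the augmented BUG integrator and the parallel integrator, at fixed rank, take a best rank-$r$ approximation of

$$\widehat Y=\Phi_KY,\qquad \widehat Y=\widehat\Pi\widehat P\,\Phi_KY,\qquad \widehat Y=P\Phi_KY+(I-P)\Pi\Phi_KY, \tag{11}$$

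respectively. Here $\widehat\Pi$ projects onto the span of the components of $K$ and $K^*$, and $\widehat P$ onto the span of the values of $Y$ and $\Pi\Phi_KY$.

## 3. Well-posedness analysis for the continuous formulation

The **defects** of a path $(W,K)$ are

$$e_W=\dot W-V(W,K),\qquad e_K=\partial_tK-F_WK .$$

A path in $H^s$ is understood to have an absolutely continuous $W$, a continuous $K$ with values in $H^s$, and an integrable $\partial_tK$ with values in $H^{s-1}$.

### 3.1. Data in $H^1$

Consider two $\kappa$-regular paths that are bounded in $H^1$. We have

$$\partial_t(K-K')=F_W(K-K')+(F_W-F_{W'})K'+e_K-e_K'. \tag{12}$$

Hence (5), (6) and Gronwall's lemma give

$$|W-W'|+\|K-K'\|\le C\Big(|W-W'|(0)+\|K-K'\|(0)+\int_0^T|e_W-e'_W|+\|e_K-e'_K\|\Big), \tag{13}$$

where $C$ also depends on the $H^1$ bound.

**Theorem 1.** *For every $Y_0\in H^1$ of rank $r$, system (3) has a unique solution in $H^1$ on a maximal interval $[0,T_1)$. If $T_1<\infty$, then $\liminf_{t\to T_1}\sigma_r(Y(t))=0$.*

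*Proof.* For continuous $W$ with $|W-W_0|\le1$ on $[0,t_0]$, let $K[W]$ solve the first equation in (3). By (6) and (12), $K[W]$ is bounded in $H^1$ and satisfies

$$\|K[W](t)-K_0\|\le Ct,\qquad \|K[W]-K[W']\|\le Ct_0\sup|W-W'|.$$

By (5), the map $W\mapsto W_0+\int_0^tV(W,K[W])$ is a contraction for some $t_0$ that depends only on $\sigma_r(Y_0)$ and $\|Y_0\|_1$. The matrix $I-W^TW$ solves a homogeneous linear equation, so $W$ remains an isometry. Uniqueness follows from (13). Since (6) bounds the $H^1$ norm, the solution continues as long as $\sigma_r$ stays away from zero. ∎

### 3.2. A null structure

The term $\Gamma(W,K)$ is bounded in $H^{1/2}$, but (5) needs a full derivative. To remove this loss, we write $\Gamma$ as a time derivative plus a term of order zero.

We use bilinear maps $\ell[K_1,K_2]$ with values in the operators from $\mathbb R^r$ to $\mathcal H$. Let $\|\ell\|_*$ be the largest of the norms of $\ell$ on $H^s\times H^{-s}$, $s\in\{-\frac12,0,\frac12\}$.

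**Lemma 1.** *On the set $\{|W|<3,\ \operatorname{gap}(W)>\kappa/2\}$ there are bilinear maps $N_1(W)$ and $N_0(W)$, bounded in $\|\cdot\|_*$ together with their derivatives in $W$, such that for all $K\in H^{1/2}$*

$$\Gamma(W,K)=N_1(W)[F_WK,K]+N_1(W)[K,F_WK]+N_0(W)[K,K]. \tag{14}$$

*Proof.* Fix unit vectors $z\in\mathcal H$ and $y\in\mathbb R^r$. Then

$$z^T\Gamma(W,K)y=\sum_j\langle K^TM_j\partial_jK\rangle+\langle K^TM_0K\rangle,$$

with the real $r\times r$ matrices $M_j=-yz^TA_jW$ and $M_0=yz^TQW$. After an integration by parts, the symmetric part of $M_j$ contributes only a term of order zero. Let $M_j^{\rm sk}$ be the skew-symmetric part, and put $M(x,\xi)=\sum_j\xi_jM_j^{\rm sk}(x)$.

The matrix $\tilde A=W^TA(x,\xi)W$ has simple eigenvalues $a_\alpha$, with real symmetric spectral projections $\pi_\alpha$ of rank one. Since $M$ is skew-symmetric, $\pi_\alpha M\pi_\alpha=0$. Therefore

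$$n(x,\xi)=\sum_{\alpha\ne\beta}\frac{\pi_\alpha M\pi_\beta}{a_\alpha-a_\beta}\qquad\text{satisfies}\qquad\tilde An-n\tilde A=M .$$

This symbol is real, even and homogeneous of degree zero in $\xi$. For $|\xi|=1$, its derivatives in $(x,\xi,W)$ are bounded uniformly in $z$ and $y$. Define the real operator

$$\mathcal NK=\sum_{k\ne0}e^{ik\cdot x}\,n(x,k)\hat K(k).$$

We use two standard facts on pseudodifferential operators [20, 22]. An operator of order zero is bounded on every $H^s$. The symbol of a product is the product of the symbols, up to one order lower. The bounds in both statements involve only finitely many symbol seminorms.

The operators $F_W$ and $F_W^*$ have principal symbols $-i\tilde A$ and $i\tilde A$. Thus $F_W^*\mathcal N+\mathcal NF_W$ has principal symbol $iM$, and

$$\sum_jM_j^{\rm sk}\partial_j-F_W^*\mathcal N-\mathcal NF_W$$

has order zero. Set $z^TN_1[K_1,K_2]y=\langle K_1^T\mathcal NK_2\rangle$, and collect the terms of order zero in $N_0$. All expressions are bilinear in $(z,y)$, and the same bounds apply to their derivatives in $W$. ∎

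In the next estimate, the linear dependence of the exponent on $M$ is essential.

**Lemma 2.** *Let two $\kappa$-hyperbolic paths in $H^{1/2}$ satisfy $\|K\|_{1/2}^2,\|K'\|_{1/2}^2\le M$ on $[0,T]$, where $M\ge1$. Put*

$$\delta=|W-W'|+\sqrt M\,\|K-K'\|_{-1/2},\qquad\varrho=|e_W|+|e_W'|+\sqrt M\big(\|e_K\|_{-1/2}+\|e'_K\|_{-1/2}\big).$$

*Then, with $C$ independent of $M$,*

$$\delta(t)\le Ce^{CMt}\Big(\delta(0)+\int_0^T\varrho\Big).$$

*Proof.* Let $\epsilon=\sqrt M\|K-K'\|_{-1/2}$. Applying (6) with $s=-1/2$ to (12) gives

$$\epsilon(t)\le C\Big(\epsilon(0)+\int_0^T\varrho\Big)+CM\int_0^t\delta. \tag{15}$$

The $L^2$ norms of $K$ and $K'$ are bounded in terms of $\kappa$. Hence, for $\|\ell\|_*\le1$,

$$|\ell[K,K]|\le C,\qquad|\ell[K,K]-\ell[K',K']|\le C\min(1,\epsilon),$$

$$|\ell[\partial_tK,K]|+|\ell[K,\partial_tK]|\le C(M+\varrho),$$

and likewise for $K'$. In the same way, $|G-G'|\le C\epsilon$ and $|\dot G|+|\dot W|\le C(M+\varrho)$.

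Put $L_i=(I-WW^T)N_i(W)G^{-1}$ for $i=0,1$, and define $L_i'$ from the second path. Lemma 1 gives

$$\|L_i\|_*\le C,\qquad\|L_i-L_i'\|_*\le C\min(1,\delta),\qquad\|\dot L_1\|_*\le C(M+\varrho).$$

By (14),

$$\dot W=L_1[\partial_tK,K]+L_1[K,\partial_tK]+L_0[K,K]+f,\qquad|f|\le C\varrho .$$

Subtracting the corresponding identity for $W'$ yields

$$\begin{aligned}\dot W-\dot W'={}&\frac d{dt}\big(L_1[K,K]-L_1[K',K']\big)-\big(\dot L_1[K,K]-\dot L_1[K',K']\big)\\&+(L_1-L_1')[\partial_tK',K']+(L_1-L_1')[K',\partial_tK']\\&+L_0[K,K]-L_0'[K',K']+f-f'.\end{aligned}$$

The integral of the first term is bounded by $C(\epsilon(0)+\epsilon(t))$. The remaining terms are bounded by

$$C(M+\varrho)\min(1,\delta)+C\varrho\le C(M\delta+\varrho).$$

Together with (15), we obtain $\delta(t)\le C(\delta(0)+\int_0^T\varrho)+CM\int_0^t\delta$. Gronwall's lemma concludes the proof. ∎

### 3.3. Discontinuous data

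For $K\in\mathcal B$, the term $\Gamma(W,K)$ need not be defined at a given time. Nevertheless, the flow has a unique continuous extension to such data.

**Theorem 2.** *Let $Y_0\in\mathcal B$ have rank $r$ and be strictly hyperbolic. There are $T_2\in(0,\infty]$ and a unique strictly hyperbolic rank-$r$ path $Y\in C([0,T_2);L^2)$, locally bounded in $\mathcal B$, with the following properties.*

1. *For $T<T_2$ and $\beta>0$ there are $c,C,\alpha>0$ as follows. If $Y_0'\in H^1$ has rank $r$, $\|Y_0'\|_{\mathcal B}\le\beta$ and $\|Y_0'-Y_0\|\le c$, then its solution exists on $[0,T]$ and $\|Y'(t)-Y(t)\|\le C\|Y_0'-Y_0\|^\alpha$.*
2. *If $T_2<\infty$, then $\liminf_{t\to T_2}\min(\sigma_r,\operatorname{gap})=0$.*
3. *If $Y_0\in H^{1/2}$, then $Y$ is the unique solution of (3) in $H^{1/2}$.*

*Proof.* We first construct a local flow on the set of $4\kappa$-hyperbolic data with $\|Y_0\|_{\mathcal B}\le\beta$.

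For large $j$, let $(W_j,K_j)$ be the solution from Theorem 1 with initial value $(W_0,S_{2^j}K_0)$. By (2) and (6), for $t\le1$,

$$\|K_j\|_{\mathcal B}\le C,\qquad\|K_j\|_{1/2}^2\le Cj,\qquad\|K_j(0)-K_{j+1}(0)\|_{-1/2}\le C2^{-j}.$$

Choose $t_0$ so that the exponential in Lemma 2, with $M=Cj$, is at most $2^{j/4}$ for $t\le t_0$. This choice is independent of $j$. As long as the solutions with indices $j$ and $j+1$ are $\kappa$-hyperbolic, the lemma gives $\delta\le C\sqrt j\,2^{-3j/4}\le C2^{-j/2}$. The last inequality in (2) then yields

$$|W_j-W_{j+1}|+\|K_j-K_{j+1}\|\le C2^{-j/4}. \tag{16}$$

Fix $j_0=j_0(\kappa,\beta)$ so large that the sum of these bounds over $j\ge j_0$ is small in terms of $\kappa$, and that $(W_0,S_{2^{j_0}}K_0)$ is $3\kappa$-hyperbolic. The time derivative of the solution with index $j_0$ is bounded in terms of $j_0,\kappa,\beta$. After reducing $t_0$, this solution is therefore $2\kappa$-hyperbolic on $[0,t_0]$. Induction on $j$ and continuity in time show that all solutions with $j\ge j_0$ exist on $[0,t_0]$, are $\kappa$-hyperbolic, and satisfy (16).

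They converge to a $\kappa$-hyperbolic pair $(W,K)$, in which $K$ solves the first equation in (3). Write $\Psi_tY_0=W(t)K(t)$. Then $\|\Psi_tY_0-W_jK_j\|\le C2^{-j/4}$. For $Y_0\in H^1$, estimate (13) identifies $\Psi_tY_0$ with the solution from Theorem 1.

Now take two such data at a small distance $\eta$. Lemma 2 and (2), applied to their $j$-th approximations, give

$$\|W_jK_j-W_j'K_j'\|\le C(2^{j/2}\eta)^{1/2}.$$

Choosing $2^{-j}$ comparable to $\eta$, we find

$$\|\Psi_tY_0-\Psi_tY_0'\|\le C\|Y_0-Y_0'\|^{1/4},\qquad 0\le t\le t_0(\kappa,\beta). \tag{17}$$

We continue the solution by restarting this construction. Since $K$ solves the linear equation in (3) throughout, its norm in $\mathcal B$ stays bounded on bounded time intervals. This proves property 2. Finitely many applications of (17) prove property 1, which determines $Y$ uniquely.

Finally, let $K_0\in H^{1/2}$. The solution operators of $\partial_tK=F_{W_j}K$ are uniformly bounded on $H^{1/2}$. By (6), (12) and interpolation, they converge in $H^{1/2}$ on the dense subspace $H^1$. Hence $K_j\to K$ in $C([0,t_0];H^{1/2})$, and (4) allows us to pass to the limit in the equation for $W$. Uniqueness follows from Lemma 2. ∎

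## 4. Convergence analysis for the robust integrators

### 4.1. Consistency

For a $\kappa$-regular grid function $Y=WK$, put

$$E=h^2\|K\|_1^2,\qquad\nu=h\|K\|_{1/2}^2,\qquad\text{so that}\qquad ch^2\le E\le C\nu\le C\sqrt E .$$

**Definition.** A map $Y\mapsto Y^+$ into the grid functions of rank at most $r$ is a **consistent low-rank scheme** if there are linear maps $\mathcal K_W$, called its **$K$-step**, with two properties.

- The map $\mathcal K_W$ is a consistent step for $F_W$, uniformly over all isometries $W$.
- For every $\kappa$ there are $c,C>0$ such that, for every $\kappa$-regular $Y=WK$ with isometric $W$ and $E\le c$,

$$Y^+=W^\sharp\mathcal K_WK+b,\qquad|W^\sharp-W-\Delta tV(W,K)|\le CE,\qquad\|b\|\le C\nu\sqrt E. \tag{18}$$

The $K$-step is **stable** if $\|\mathcal K_Wv\|\le(1+Ch)\|v\|$ for all isometries $W$. It is **dissipative** if, for some integer $p\ge1$ and all isometries $W$,

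$$\|\mathcal K_Wv\|^2\le(1+Ch)\|v\|^2-ch^{2p}\|v\|_p^2 .$$

If $\Phi_K$ is stable or dissipative, then so is $W^T\Phi_KW$. For example, the upwind and Rusanov steps in one dimension are dissipative with $p=1$ under a strict CFL condition.

**Lemma 3.** *The integrators (9), (10) and (11) are consistent low-rank schemes with $\mathcal K_W=W^T\Phi_KW$. For (9) and (10), one has $b=0$.*

*Proof.* Put $\Theta(U)=\Delta t\,\Gamma(U,K)G^{-1}$ and $\Theta=\Theta(W)$. Then $|\Theta(U)|\le C\nu|U|$, and $\nu^2\le CE$. Let

$$W_1=W+\Delta tV(W,K)=W+(I-P)\Theta .$$

It satisfies $W_1^TW=I$ and $W_1^TW_1=I+O(E)$.

We have $\|K^*-K\|\le C\sqrt E$ and $\|K^*\|_1\le C\|K\|_1$. For a consistent step $\Phi$, a bounded $U$ and $K_1,K_2\in\{K,K^*\}$, estimates (4) and (8) therefore give

$$\big\langle\big((\Phi-I)UK_1\big)K_2^T\big\rangle=\Delta t\,\Gamma(U,K)+O(E).$$

Moreover, $G^*=\langle K^*K^{*T}\rangle=G+O(\sqrt E)$ and $\Pi^*v=\langle vK^{*T}\rangle(G^*)^{-1}K^*$. Consequently, for $U=W+O(\nu)$,

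$$\Pi^*\Phi(UK^*)=(U+\Theta+O(E))K^*,\qquad\Pi\Phi(WK)=(W+\Theta+O(E))K. \tag{19}$$

Since $K^*-K=W^T(\Phi_K-I)WK$, we also have

$$\Pi^*K=(I-W^T\Theta+O(E))K^*. \tag{20}$$

*Projector splitting.* By (19), the $S$-step produces $(W-P\Theta+O(E))K^*$. The $L$-step then produces $(W-P\Theta+\Theta+O(E))K^*=(W_1+O(E))K^*$.

*Unconventional integrator.* By (19), $P^+$ projects onto the range of

$$(W+\Theta+O(E))(I+W^T\Theta)^{-1}=W_1+O(E).$$

Thus $P^+=W_1W_1^T+O(E)$, and (20) gives $\Pi^*P^+Y=(W_1-P\Theta+O(E))K^*$. Applying $\Pi^*\Phi_S$ gives $(W_1+(I-P)\Theta+O(E))K^*$. Since $P^+(I-P)\Theta=O(E)$, the result is $Y^+=(W_1+O(E))K^*$.

*Truncation.* In all three cases of (11),

$$\widehat Y=WK^*+Z,\qquad PZ=0,\qquad\|Z\|\le C\sqrt E,\qquad\Pi Z=(I-P)\Pi\Phi_KY .$$

Because $\langle ZK^{*T}\rangle=\langle ZK^T\rangle+O(E)$, it follows that $\widehat Y=UK^*+Z_\perp$ with $U=W_1+O(E)$ and $Z_\perp=(I-\Pi^*)Z$. Hence

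$$\langle\widehat Y\widehat Y^T\rangle=UG^*U^T+O(E).$$

The $r$ nonzero eigenvalues of $UG^*U^T$ are bounded below. The projection onto the $r$ dominant eigenvectors is therefore $P^+=W_1W_1^T+O(E)$. We obtain

$$Y^+=P^+\widehat Y=P^+UK^*+(P^+-P)Z_\perp .$$

This is (18), since $P^+U=W_1+O(E)$ and $|P^+-P|\le C\nu$. ∎

**Remark 1.** For constant $Q$, scattering is treated in [10] by multiplying the result of the streaming step by $I+\Delta tQ$. This is also consistent. One replaces $\mathcal K_W$ by $(I+\Delta tW^TQW)\mathcal K_W$, and $W^\sharp$ by $(I+\Delta tQ)W^\sharp(I+\Delta tW^TQW)^{-1}$.

### 4.2. Sufficiency of a stable $K$-step

Consider a consistent low-rank scheme with a stable $K$-step. Let $Y_0$ have rank $r$, and let the scheme start from grid functions $Y_h^0$ of rank $r$ with $\eta_h=\|Y_h^0-Y_0\|\to0$. We distinguish three cases.

- **(a)** $Y_h^0$ is bounded in $H^1$.
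- **(b)** $Y_0$ is strictly hyperbolic, and $Y_h^0\to Y_0$ in $H^{1/2}$.
- **(c)** $Y_0$ is strictly hyperbolic, $Y_h^0$ is bounded in $\mathcal B$, and the $K$-step is dissipative.

We first bring (18) into the form of a recursion for the factors. Since $W^{\sharp T}W^\sharp=I+O(E)$ and $\|b\|\le CE$, a polar decomposition of $W^\sharp$ and (7) give an isometric factor $W^+=W^\sharp+O(E)$ of $Y^+$. With $K^+=W^{+T}Y^+$, we get

$$\begin{gathered}W^{m+1}=W^m+\Delta tV(W^m,K^m)+O(E_m),\qquad K^{m+1}=R_m\mathcal K_{W^m}K^m+b_m,\\|R_m-I|\le CE_m,\qquad\|b_m\|\le C\nu_m\sqrt{E_m}.\end{gathered}\tag{21}$$

The matrices $R_m$ do not depend on $x$. The remaining substeps can therefore amplify the solution appreciably only if $\sum_mE_m$ is not small.

**Lemma 4.** *Fix $\kappa$ and $T$, and let $h$ be small. Suppose that $t_n\le T$ and that $Y_h^0,\dots,Y_h^{n-1}$ are $\kappa$-regular. Then $K^0,\dots,K^n$ are uniformly bounded in $H^1$, $H^{1/2}$ and $\mathcal B$ in cases (a), (b) and (c), respectively. Moreover, uniformly in $n$,*

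$$\mathcal E:=\sum_{m\le n}E_m\ \le\ \begin{cases}Ch&\text{in case (a)},\\o(1)&\text{in case (b)},\\Ch^{1/(2p)}&\text{in case (c)}.\end{cases}$$

*Proof.* We use induction on $n$. The hypothesis is that $\sum_{m<n}E_m$ is small enough for (21) to hold, and that $\|K^m\|_{1/2}^2\le M$ for $m<n$. Here $M=M_0$ in cases (a) and (b), and $M=M_0\log(1/h)$ in case (c). The constant $M_0$ is fixed at the end.

Let $\mathcal U_{m,l}$ be the ordered product of the maps $R_i\mathcal K_{W^i}$ for $l\le i<m$. Then

$$K^m=\mathcal U_{m,0}K^0+\sum_{l<m}\mathcal U_{m,l+1}b_l. \tag{22}$$

By stability and the commutator bound in (8), $\mathcal K_W$ has norm at most $1+Ch$ with respect to $\|v\|+\sum_j\|D_jv\|$. On grid functions this norm is equivalent to the $H^1$ norm. Hence $\mathcal U_{m,l}$ is uniformly bounded on $L^2$ and $H^1$. By interpolation it is also bounded on $H^{1/2}$ and $\mathcal B$. These bounds do not depend on $M_0$. Furthermore,

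$$\|b_l\|_1\le ChM\|K^l\|_1,\qquad\sum_{l<n}\|b_l\|\le CM\sqrt{h\mathcal E}. \tag{23}$$

In cases (a) and (b), (22), (23) and Gronwall's lemma give $\|K^m\|_1\le Ce^{CMT}\|K^0\|_1$. Thus $\mathcal E\le Ce^{CMT}h\|K^0\|_1^2$, which is $O(h)$ in case (a). In case (b) it tends to zero, because

$$h\|K^0\|_1^2\le Ch\Lambda\|K^0\|_{1/2}^2+C\|K^0-S_\Lambda K^0\|_{1/2}^2\qquad\text{for every }\Lambda\ge1 .$$

In case (c), summing the dissipation inequality gives $\sum_mh^{2p}\|\mathcal U_{m,l}v\|_p^2\le C\|v\|^2$. We interpolate between $L^2$ and $H^p$ and apply Hölder's inequality in $m$. Together with the bound in $H^1$, this gives

$$\sum_mh^2\|\mathcal U_{m,l}v\|_1^2\le C\min\big(h^{1/p-1}\|v\|^2,\ h\|v\|_1^2\big).$$

Split $K^0$ at the frequency $\Lambda=h^{1/(2p)-1}$. Then (2), (22), (23) and Minkowski's inequality yield

$$\sqrt{\mathcal E}\le Ch^{1/(4p)}+CMh^{1/(2p)}\sqrt{\mathcal E}.$$

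For small $h$, the last term is absorbed on the left.

In all three cases, $\sum_l\|b_l\|_{1/2}\le CM\sqrt{\mathcal E}\to0$. By (22), $\|K^n\|_{1/2}\le C\|K^0\|_{1/2}+o(1)$, and the same holds in $\mathcal B$, with $C$ independent of $M_0$. In case (c), we have $\|K^0\|_{1/2}^2\le C\log(1/h)$ by (2). Choosing $M_0$ large and then $h$ small closes the induction. ∎

**Theorem 3.** *Consider a consistent low-rank scheme with a stable $K$-step. Let $Y$ be the solution from Theorem 1 or 2. Let $T<T_1$ in case (a), and $T<T_2$ in cases (b) and (c). Then, for some $\alpha>0$ and all small $h$,*

$$\max_{t_n\le T}\|Y_h^n-Y(t_n)\|\ \le\ \begin{cases}C(h^{1/2}+\eta_h)&\text{in case (a)},\\o(1)&\text{in case (b)},\\C(h+\eta_h)^\alpha&\text{in case (c)}.\end{cases}$$

*Proof.* Choose $\kappa$ so that $Y$ is $4\kappa$-regular on $[0,T]$, and $4\kappa$-hyperbolic in cases (b) and (c). Assume inductively that the iterates before $Y_h^n$ have the same property with $\kappa$. We prove the error bound up to index $n$, with constants independent of $n$. For small $h$, this bound and (7) extend the assumption to $Y_h^n$.

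Let $(W_h,K_h)$ be the piecewise linear interpolant of $(W^m,K^m)$ on $[0,t_n]$. By (21), on $[t_m,t_{m+1}]$,

$$|W_h-W^m|+\|K_h-K^m\|\le C\sqrt{E_m},\qquad\|K_h\|_1\le C\|K^m\|_1 .$$

By Lemma 4, the interpolant is therefore $\kappa/2$-regular, and $\kappa/2$-hyperbolic in cases (b) and (c). Estimates (5) and (21) give $\Delta t|e_W|\le CE_m$. The second defect is

$$\begin{aligned}\Delta t\,e_K={}&\big[(R_m-I)\mathcal K_{W^m}K^m+b_m\big]\\&+\big[(\mathcal K_{W^m}-I-\Delta tF_{W^m})K^m+\Delta t(F_{W^m}K^m-F_{W_h}K_h)\big].\end{aligned}$$

The first bracket is $O(E_m)$ in $L^2$. The second is $O(h\sqrt{E_m})$ in $H^{-1}$ and $O(\sqrt{E_m})$ in $L^2$, hence $O(\sqrt{hE_m})$ in $H^{-1/2}$. Summing over $m$, and using $h\le C\sqrt{E_m}$, gives

$$\int_0^{t_n}|e_W|+\|e_K\|_{-1}\le C\mathcal E,\qquad\int_0^{t_n}\|e_K\|_{-1/2}\le C\sqrt{\mathcal E}. \tag{24}$$

*Case (a).* Let $\bar K$ solve $\partial_t\bar K=F_{W_h}\bar K$ with $\bar K(0)=K^0$. By (6) and (24), $\|\bar K-K_h\|_{-1}\le Ch$. Both functions are bounded in $H^1$, so $\|\bar K-K_h\|\le Ch^{1/2}$. By (5), the path $(W_h,\bar K)$ has $e_K=0$ and $\int|e_W|\le Ch^{1/2}$. The claim follows from (13).

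*Case (b).* Lemma 2 applies to the interpolant and the exact solution, with $M$ independent of $h$. It gives $\delta\le C(\eta_h+\sqrt{\mathcal E})\to0$. Convergence in $L^2$ follows from (2).

*Case (c).* For $m<n$, compare the interpolant with the exact solution $\Psi_{t-t_m}Y_h^m$. By the proof of Theorem 2, this solution exists and is $\kappa/4$-hyperbolic for a time independent of $h$ and $m$. Both paths are bounded in $\mathcal B$. By (2) and (6), both satisfy the hypothesis of Lemma 2 with $M=C\log(1/h)$. On $[t_m,t_m+\bar t\,]$ we therefore get

$$\delta\le Ch^{-C\bar t}\sqrt{\log(1/h)}\;h^{1/(4p)}\le Ch^{1/(8p)},$$

provided $\bar t>0$ is small, independently of $h$ and $m$. Combining this with (2) and (17), we obtain

$$\|Y_h^l-Y(t_l)\|\le Ch^{1/(16p)}+C\|Y_h^m-Y(t_m)\|^{1/4}\qquad\text{for }t_m\le t_l\le\min(t_m+\bar t,t_n).$$

A bounded number of such intervals covers $[0,t_n]$, which proves the claim. ∎

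**Remark 2.** The Lax–Friedrichs step does not damp the highest grid frequency, so it is not dissipative. Case (c) still holds for it in the setting of [10]. Let $d=1$, let the coefficients be constant with $\lambda|A|<1$, and use (9) or (10). Assume that $|\hat Y_h^0(k)|\le C/(1+|k|)$, as is true for cell averages of a function of bounded variation. Since $b=0$, (21) gives

$$|\hat K^m(k)|\le C\,\frac{(1-c\sin^2hk)^m}{1+|k|}.$$

Hence

$$\mathcal E\le C\sum_{|k|<N_x/2}h^2\min\big(h^{-1},\sin^{-2}hk\big)\le Ch^{1/2}.$$

This bound on $\mathcal E$ was the only use of dissipativity.

**Remark 3.** The limit is the DLRA solution. Its distance from the solution $u$ of (1) is the modelling error. In case (a), the energy estimate bounds this distance by $C\big(\|Y_0-u(0)\|+\int_0^T\|(I-\Pi)(I-P)FY\|\big)$.

### 4.3. Necessity of a stable $K$-step

Let the coefficients be constant. Suppose that $\mathcal K_W$ is a Fourier multiplier with symbol $g(hk,W)+O(h)$, where $g$ is continuous. The **von Neumann condition** requires that all eigenvalues of $g(\zeta,W)$ lie in the closed unit disc, for all $\zeta\in[-\pi,\pi]^d$ and all isometries $W$.

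**Theorem 4 (equivalence theorem).** *Consider such a consistent low-rank scheme with $b=0$, started from the Fourier truncation of $Y_0$. If the von Neumann condition fails, there is a $Y_0\in C^\infty$ of rank $r$ for which the scheme does not converge to $Y$ on any interval $[0,T]$.*

*In particular, if the matrices $g(\zeta,W)$ are normal, the following are equivalent:*

1. *The scheme converges on every $[0,T]\subset[0,T_1)$ for all $Y_0\in H^1$ of rank $r$.*
2. *The $K$-step satisfies the von Neumann condition.*
3. *The $K$-step is stable.*

*Proof.* Suppose that $g(\zeta_0,W_0)$ has spectral radius $\rho_0>1$. By continuity we may assume that $\zeta_0\ne0$ and $|\zeta_0|_\infty<\pi$. Consider the finite-rank operator $\mathcal M=W_0\,g(\zeta_0,W_0)\,W_0^T$ on the complexification of $\mathcal H$.

Split vectors as $v=v_u+v_s$, where $v_u$ lies in the spectral subspace of the eigenvalues of modulus $\rho_0$, and $v_s$ in the complementary one. There are numbers $1<\rho_1<\rho_2$ and an equivalent norm $\max(|v_u|_\circ,|v_s|_\circ)$ with

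$$|\mathcal Mv_u|_\circ\ge\rho_2|v_u|_\circ,\qquad|\mathcal Mv_s|_\circ\le\rho_1|v_s|_\circ .$$

Every operator within distance $(\rho_2-\rho_1)/2$ of $\mathcal M$ maps the cone $|v_s|_\circ\le|v_u|_\circ$ into itself. It also expands the vectors of this cone by at least $\rho=(\rho_1+\rho_2)/2>1$.

Take $v=v_u\ne0$, which lies in the range of $W_0$. For $k\cdot\zeta_0>0$ and $|k|>r$, put $\hat Y_0(k)=e^{-\sqrt{|k|}}v$ and $\hat Y_0(-k)=\overline{\hat Y_0(k)}$. Choose the modes with $|k|\le r$ in the range of $W_0$ so that $Y_0$ is real and has rank $r$, and set all other modes to zero. Then $Y_0$ is smooth.

Assume that the iterates converge to $Y$ uniformly on $[0,T]$. The inverse inequality gives

$$\sqrt{E_n}\le Ch\|Y(t_n)\|_1+C\|Y_h^n-Y(t_n)\|\to0 .$$

After reducing $T$, (7) provides isometric factors $W^n$ as close to $W_0$ as we wish. Choose $k=k(h)$ with $hk\to\zeta_0$. By (18),

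$$\hat Y_h^{n+1}(k)=W^{\sharp}\big(g(hk,W^n)+O(h)\big)W^{nT}\,\hat Y_h^n(k),\qquad W^\sharp=W^n+o(1).$$

The operator on the right is close to $\mathcal M$. Hence $|\hat Y_h^n(k)|\ge c\rho^ne^{-\sqrt{|k|}}$. For $n=\lfloor T/\Delta t\rfloor$ this tends to infinity, which is a contradiction.

This shows that statement 1 implies statement 2. For normal matrices, 2 implies 3. By Theorem 3, 3 implies 1. ∎

**Corollary.** *For consistent low-rank schemes, $L^2$-stability is neither necessary nor sufficient for convergence.*

*Proof.* Let $d=1$, $Q=0$, and let $A\ne0$ be constant with $\lambda|A|\le1$. Then the Lax–Friedrichs step is a contraction.

First, use this step in all three substeps of (9). This scheme is $L^2$-unstable [10, Theorem 1]. Indeed, for $Y=w\cos(kx)$ with $k=(N_x-1)/2$, one step multiplies the norm by a factor that tends to $3$. Its $K$-step is stable, so it converges for all data of rank $r$ in $H^1$ by Theorem 3.

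Second, use the Lax–Friedrichs step as $\Phi_S$ and $\Phi_L$ in (10), and forward Euler with central differences as $\Phi_K$. Then $\|Y^+\|\le\|Y\|$, because (10) is a product of $\Phi_S$ and orthogonal projections. But $g=I-i\lambda\sin\zeta\;W^TAW$ violates the von Neumann condition. By Theorem 4, the scheme diverges for some smooth data. ∎

**Remark 4.** The corollary does not make $L^2$-stability useless. The mesh size below which Theorem 3 applies depends on $\sigma_r$, and on coarser meshes an unstable scheme may still blow up. This agrees with the experiments in [10], where it runs at the lower rank and fails at the higher one.

## 5. Counterexamples

### 5.1. Radiation transport

We show that strict hyperbolicity cannot be dropped below $H^1$. Consider free transport in slab geometry,

$$\partial_tu+\mu\,\partial_xu=0,\qquad\mathcal H=L^2(-1,1).$$

**Theorem 5.** *For every $s<1$ there is a $Y_0\in H^s$ of rank two for which (3) has infinitely many solutions of rank two in $C([0,T];H^s)$.*

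*Moreover, for every consistent low-rank scheme with a stable $K$-step, there are two sequences of discrete initial values that converge to $Y_0$ in $H^s$ and whose iterates converge to different solutions.*

*Proof.* We may assume $1/2\le s<\sigma<1$. Let

$$\phi(x)=\sqrt2\Big(\sum_{k\ge2}c_k\cos kx+\tfrac12\sin x\Big),\qquad c_k=c\,k^{-\sigma-1/2},\qquad\sum_kc_k^2=\tfrac34 .$$

Then $\phi\in H^s$. Let $K_1(\theta)$ and $K_2(\theta)$ be the even and odd parts of $\phi(\cdot-\theta)$. Their squared norms satisfy $g_1+g_2=1$ and

$$f(\theta):=g_1-g_2=\sum_{k\ge2}c_k^2\cos2k\theta-\tfrac14\cos2\theta .$$

The function $f$ is even and $C^1$, with $f(0)=1/2$. For small $\theta$, the difference $f(0)-f(\theta)$ is comparable to $|\theta|^{2\sigma}$. With $q=\langle K_1\partial_xK_2\rangle$, we have $\partial_\theta g_1=-2q$ and $\partial_\theta g_2=2q$, so that $f'=-4q$.

Let $p_l$ be the normalized Legendre polynomials. Define the even function $L_1$ and the odd function $L_2$ by

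$$L_1(\gamma)+iL_2(\gamma)=e^{i\gamma\mu}\Big(\tfrac{\sqrt3}2p_0+\tfrac i2p_3\Big).$$

Then $|L_1|^2+|L_2|^2=1$, $\partial_\gamma L_1=-\mu L_2$ and $\partial_\gamma L_2=\mu L_1$. The function $\ell(\gamma)=|L_1|^2-|L_2|^2$ satisfies

$$\ell'=-4(L_1,\mu L_2),\qquad\ell(0)=\tfrac12,\qquad\ell'(0)=0,\qquad\ell''(0)=-1+|\mu p_3|^2<0 .$$

For small $\theta\ge0$, the equation $\ell(\gamma)=f(\theta)$ therefore has a unique small solution $\gamma(\theta)\ge0$, which is comparable to $\theta^\sigma$. Consider

$$\dot\theta=-\frac{\ell'(\gamma(\theta))}{2\sqrt{1-f(\theta)^2}},\qquad\theta(0)=0. \tag{25}$$

The right-hand side is continuous and comparable to $\theta^\sigma$, where $\sigma<1$. Hence, for every $t_*\ge0$, there is a $C^1$ solution that vanishes up to time $t_*$ and is positive afterwards. Choose $T$ so that all these solutions exist and remain small on $[0,2T]$.

Differentiating $\ell(\gamma)=f(\theta)$ for $t>t_*$ gives

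$$\dot\gamma=-\frac{f'(\theta)}{2\sqrt{1-f^2}}=\frac q{\sqrt{g_1g_2}} .$$

Since $f'(0)=0$, the function $\gamma$ is $C^1$ in time and satisfies this identity for all $t$.

We have $|L_i|^2=g_i$, so $w_i=L_i/\sqrt{g_i}$ are orthonormal. Put $W=(w_1,w_2)$ and $a=(w_1,\mu w_2)$. By parity, $W^T\mu W$ has zero diagonal and $G=\operatorname{diag}(g_1,g_2)$. System (3) becomes

$$\partial_tK_1=-a\,\partial_xK_2,\qquad\partial_tK_2=-a\,\partial_xK_1,$$

$$g_1\dot w_1=-q(\mu w_2-aw_1),\qquad g_2\dot w_2=q(\mu w_1-aw_2).$$

Equation (25) says that $\dot\theta=a$, which gives the first two equations. The other two follow by differentiating $w_i=L_i/\sqrt{g_i}$, using $\dot g_1=-\dot g_2=-2aq$ and the formula for $\dot\gamma$. Thus every $t_*\in[0,T]$ gives a different solution of rank two with the same initial value $Y_0$.

For the second claim, note that the truncations $S_mY_0$, $m\ge2$, have $a=q=0$. They are therefore stationary solutions. By Theorem 3(a) and a diagonal argument, the iterates starting from $S_{m(h)}Y_0$ converge to the constant solution if $m(h)\to\infty$ slowly enough.

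On the other hand, the solution $Y$ with $t_*=0$ has $a>0$ for $t>0$, so it is strictly hyperbolic there. Theorem 3(b) applies to the Fourier truncations of each $Y(\varepsilon)$, $0<\varepsilon\le T$. Letting $\varepsilon=\varepsilon(h)\to0$ slowly enough gives initial values that converge to $Y_0$ in $H^s$, and whose iterates converge to $Y$. ∎

### 5.2. Advection

We now show that the exponent $1/2$ in case (b) and the dissipation in case (c) are needed. Consider $\partial_tu+\partial_xu=0$ with $r=1$ and $\lambda=1$. The DLRA solution is the exact solution $Y_0(x-t)$, and the Lax–Friedrichs step is the exact shift $\tau v=v(\cdot-h)$. The same example occurs along an eigenvector of any constant $A$ with eigenvalue $1/\lambda$.

We study the two schemes that are $L^2$-stable under the classical CFL condition [10, Theorems 3 and 4]. The first is the stabilized projector splitting, which is (9) with $\Phi_K=\Phi_L=\tau$ and $2I-\Phi_S=\tau^{-1}$. The second is the unconventional integrator (10) with $\Phi_K=\Phi_S=\Phi_L=\tau$.

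**Theorem 6.** *Both schemes have the following behaviour.*

1. *Started from the grid values of $Y_0=\chi_{[0,l]}$, where $0<l<2\pi$, they converge to $e^{-2t/l}\,Y_0(x-t)$.*
2. *For every $s<1/2$ there is a nonzero $Y_0\in H^s$ such that, started from its Fourier truncation, they converge to zero at every time $t>0$.*

*Proof.* We have $K^*=\tau K$. With $\rho=\langle K\,\tau K\rangle/\|K\|^2$,

$$\Pi^*K=\Pi^*\tau^2K=\rho\,\tau K .$$

Both (9) and (10) therefore give $Y^+=\rho^2\tau Y$. Since $\rho$ is invariant under shifts and scaling,

$$Y_h^n=\rho^{2n}\tau^nY_h^0,\qquad1-\rho=\frac{\|\tau Y_h^0-Y_h^0\|^2}{2\|Y_h^0\|^2}.$$

If $[0,l]$ contains $m$ grid points, then $\rho=1-1/m$ and $mh\to l$. Thus $\rho^{2n}\to e^{-2t/l}$ as $nh\to t$. The Fourier coefficients of $Y_h^0$ converge to those of $Y_0$ and are bounded by $C/(1+|k|)$. Hence $Y_h^0$ is bounded in $\mathcal B$ and converges to $Y_0$ in $L^2$. This proves the first claim.

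For the second, take $\hat Y_0(k)=(1+|k|)^{-\sigma-1/2}$ with $\max(s,0)<\sigma<1/2$. Then $1-\rho$ is comparable to $h^{2\sigma}$. Since $2\sigma<1$, we get $\rho^{2n}\to0$ as $nh\to t>0$. ∎

**Remark 5.** For the unstable projector-splitting scheme of the corollary, the factor per step in this example is $\rho(2-\rho)=1-(1-\rho)^2$. For the step function, it therefore converges to the correct solution. The amplification in its backward $S$-step cancels, to first order, the loss in its $L$-step.

**Remark 6.** Theorem 6 shows that $H^{1/2}$ is the sharp Sobolev threshold for convergence of all consistent schemes with a stable $K$-step. We do not know whether the continuous equations (3) can be ill posed for strictly hyperbolic data below this threshold.
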